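\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\va}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\f}{\frac}
\newcommand{\sg}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\lu}{\lambda_{\mathrm u}}
\newcommand{\lb}{\lambda_{\mathrm b}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
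\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\loc}{loc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
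\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Optimal rates and quantization for Landau-de Gennes minimizers]{Optimal rates and energy quantization for Landau-de Gennes minimizers in the vanishing elasticity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three-dimensional Landau-de Gennes minimizers with bounded energy when the limit has point defects. On every interior ball, a minimizer lies within $C\va^2/(\va+\rho)^2$ of a minimizing harmonic map, where $\rho$ is the distance to the defects of that map. This gives the optimal rate in every $L^p$ with $p<\infty$. The bulk energy equals $\kappa N\va+W\va^2+o(\va^2)$, where $N$ is the number of defects, $\kappa>0$ depends only on the material, and $W$ is an explicit finite-part integral. For the Dirichlet problem we expand the minimal energy to the same order. As a consequence, the limit has the largest number of defects among all minimizing harmonic maps with the given boundary values.
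\end{abstract}
\maketitle

\section{Introduction}

\subsection{Landau-de Gennes model}
A nematic liquid crystal is a fluid whose elongated molecules line up locally. The Landau-de Gennes theory \cite{DG93} records this order by a map into the space $\Ss_0$ of symmetric traceless $3\times3$ matrices. With one elastic constant, the energy of a configuration in a bounded domain $\om\subset\R^3$ is
\be
E_\va(\Q,\om):=\int_\om e_\va(\Q)\,\ud x,\qquad e_\va(\Q):=\f12|\na\Q|^2+\f1{\va^2}f(\Q),\tag{LdG}\label{LdG}
\ee
with the bulk potential
$$
f(\Q):=f_0-\f a2\tr\Q^2-\f b3\tr\Q^3+\f c4(\tr\Q^2)^2 .
$$
Here $a\ge0$ and $b,c>0$ are fixed, and $f_0$ is chosen so that $\min f=0$. The zero set of $f$ is the projective plane
$$
\cN:=\Big\{s_*\Big(\n\otimes\n-\f13\I\Big):\n\in\Ss^2\Big\},\qquad s_*:=\f{b+\sqrt{b^2+24ac}}{4c}.
$$

\subsection{Vanishing elasticity limit}
As $\va\to0^+$, the functional \eqref{LdG} reduces to
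\be
E_0(\PP,\om):=\f12\int_\om|\na\PP|^2\,\ud x,\qquad\PP\in H^1(\om,\cN).\tag{Dir}\label{Dir}
\ee
Minimizers of \eqref{Dir} are smooth away from isolated points \cite{SU82}. At each such point they are asymptotic to a rotated hedgehog \cite{BCL86},
$$
\HH_\RR:=\RR\HH\RR^\T,\qquad\HH(x):=s_*\Big(\hat x\otimes\hat x-\f13\I\Big),\qquad\hat x:=\f x{|x|},\quad\RR\in SO(3).
$$

Majumdar and Zarnescu \cite{MZ10} proved that minimizers $\Q_\va$ of the Dirichlet problem for \eqref{LdG} subconverge in $H^1$ to a minimizer $\Q_0$ of \eqref{Dir}, and uniformly away from its singular points. Nguyen and Zarnescu \cite{NZ13} obtained smooth convergence away from these points. When $\Q_0$ is smooth and nondegenerate, they also found the rate $\va^2$ and the first corrector. For smooth nondegenerate limits, Di Fratta, Robbins, Slastikov and Zarnescu \cite{DRSZ20} computed the term of order $\va^2$ in the energy.

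Less is known at the defects. Geng and Zarnescu \cite{GZ23}, following Millot and Pisante \cite{MP10}, showed that a blow-up at scale $\va$ converges to an entire minimizer asymptotic to a hedgehog. They deduced uniform approximation outside the cores, without a rate. Fu, Wang and Wang \cite{FWW25a} considered local minimizers with bounded energy and bounded $L^\infty$ norm. They proved an $L^{3,\infty}$ gradient bound, convergence in $L^p_{\loc}$ for $p<\infty$, again without a rate, and
\be
\int_K\f1{\va^2}f(\Q_\va)\,\ud x\le C\va\qquad\text{for }K\subset\subset\om.\label{FWW}
\ee
They also showed that the order in \eqref{FWW} is attained for hedgehog boundary data. The later papers \cite{FWW25b,CFW26a,CFW26b} give uniform estimates in the logarithmic energy regime of \cite{Can17}, where line defects occur, and treat general vacuum manifolds.

\subsection{Main results}
We find the rate of approximation in the presence of point defects, and we replace \eqref{FWW} by a two-term expansion. We use the notion of minimality from \cite{FWW25a}.

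\begin{defn}[Local minimizer]
Let $\va>0$. A map $\Q\in H^1_{\loc}(\om,\Ss_0)$ is a local minimizer of \eqref{LdG} if, on each ball $B\subset\subset\om$, it minimizes $E_\va(\cdot,B)$ among maps with the same trace. Local minimizers of \eqref{Dir} are defined in the same way, with $\cN$-valued competitors.
\end{defn}

The following constants appear throughout:
$$
\lu:=2a+\f{bs_*}3,\qquad\lb:=bs_*,\qquad\Theta:=8\pi s_*^2,\qquad\beta:=\f{48\pi s_*^2}{\lu}.
$$
For a map written locally as $\PP=s_*(\n\otimes\n-\f13\I)$, put $\G:=\pa_k\n\otimes\pa_k\n$ and
\be
w(\PP):=\f{3s_*^2}{\lu}|\na\n|^4+\f{2s_*^2}{\lb}\Big(|\G|^2-\f12|\na\n|^4\Big).\label{wdef}
\ee
This is, up to normalization, the density found in \cite{DRSZ20}. It is not integrable at a defect, since $w(\HH_\RR)=\beta/(4\pi|x|^4)$. Let $\PP$ be a local minimizer of \eqref{Dir}, and let $\omega$ be a bounded open set near whose boundary $\PP$ is smooth. We write $N(\PP,\omega)$ for the number of singular points in $\omega$ and set
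\be
W(\PP,\omega):=\lim_{t\to0^+}\bigg(\int_{\omega\cap\{\dist(\cdot,\sing\PP)>t\}}w(\PP)\,\ud x-\f{\beta N(\PP,\omega)}t\bigg).\label{Wdef}
\ee
The limit exists by Lemma \ref{decay}. Finally, let $\rho_\PP(x):=\min\{1,\dist(x,\sing\PP)\}$ and
$$
\vartheta_p(\va):=
\begin{cases}
\va^2&\text{if }1\le p<\f32,\\
\va^2(1+|\log\va|)^{2/3}&\text{if }p=\f32,\\
\va^{3/p}&\text{if }\f32<p<\infty.
\end{cases}
$$

\begin{thm}\label{main}
There is a constant $\kappa>0$, depending only on $a,b,c$, with the following property. Let $\{\Q_\va\}_{\va\in(0,1)}$ be local minimizers of \eqref{LdG} with $E_\va(\Q_\va,\om)\le M$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{main1} For each ball $B\subset\subset\om$ and each $\va\in(0,1)$, there is a local minimizer $\PP_\va$ of \eqref{Dir}, defined on a ball containing $\ol B$ and having at most $C$ singular points, such that, with $\rho=\rho_{\PP_\va}$,
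\be
|\na^k(\Q_\va-\PP_\va)|\le\f{C\va^2}{\rho^k(\va+\rho)^2}\quad\text{in }B\setminus\sing\PP_\va,\qquad k=0,1,2.\label{pointwise}
\ee
Here $C$ depends only on $a,b,c,M,B,\om$. In particular, for $1\le p<\infty$ and $1<q<3$,
\be
\|\Q_\va-\PP_\va\|_{L^p(B)}\le C_p\vartheta_p(\va),\qquad\|\Q_\va-\PP_\va\|_{W^{1,q}(B)}\le C_q\va^{\f3q-1}.\label{Lp}
\ee
\item\label{main2} Every sequence $\va_i\to0^+$ has a subsequence along which $\Q_{\va_i}$ converges in $H^1_{\loc}$ to a local minimizer $\Q_0$ of \eqref{Dir}. Along any such subsequence, and for every open $\omega\subset\subset\om$ with $\pa\omega\cap\sing\Q_0=\emptyset$,
\be
\int_\omega\f1{\va_i^2}f(\Q_{\va_i})\,\ud x=\kappa N(\Q_0,\omega)\va_i+W(\Q_0,\omega)\va_i^2+o(\va_i^2).\label{bulk}
\ee
In particular, $\va_i^{-3}f(\Q_{\va_i})\,\ud x\rightharpoonup\kappa\sum_{\xi\in\sing\Q_0}\delta_\xi$ as Radon measures on $\om$.
\end{enumerate}
\end{thm}

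\begin{rem}
No $L^\infty$ bound is assumed, and \eqref{pointwise} implies \eqref{FWW}. If $B$ contains a defect of $\Q_0$, no $\cN$-valued map approximates $\Q_\va$ to a better order than in \eqref{Lp}; see Proposition \ref{sharp1}. The map $\PP_\va$ has to depend on $\va$, because local minimizers can be translated by amounts that tend to zero arbitrarily slowly.
\end{rem}

The constant $\kappa$ is the bulk energy of any entire minimizer with linear energy growth.

\begin{cor}\label{entire}
Let $\U$ be a nonconstant local minimizer of $E_1$ in $\R^3$ with $E_1(\U,B_r)\le Cr$ for all $r>0$. Then $\int_{\R^3}f(\U)=\kappa$, and there are $y_0\in\R^3$ and $\RR\in SO(3)$ such that $\U(y_0+y)=\HH_\RR(y)+O(|y|^{-2})$ as $|y|\to\infty$.
\end{cor}

We turn to the Dirichlet problem. Recall that a Jacobi field along a harmonic map $\PP$ is a field tangent to $\cN$ along $\PP$ that solves the linearized harmonic map equation on the regular set.

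\begin{defn}\label{nondeg}
Let $D$ be a smooth bounded domain, and let $\PP$ be a local minimizer of \eqref{Dir} in $D$ that is smooth near and up to $\pa D$. A Jacobi field $\J\in C^\infty(\ol D\setminus\sing\PP)$ is \emph{admissible} if, at each $\xi\in\sing\PP$, there are $\tau\in\R^3$ and a skew matrix $\Xi$ with
\be
\J=\tau\cdot\na\PP+[\Xi,\PP]+O(|x-\xi|).\label{admissible}
\ee
The map $\PP$ is \emph{nondegenerate} in $D$ if every admissible Jacobi field that vanishes on $\pa D$ is zero.
\end{defn}

\begin{thm}\label{global}
Let $a>0$, let $\om$ be smooth and bounded, and let $\Q_b\in C^\infty(\pa\om,\cN)$ have an extension in $H^1(\om,\cN)$. Let $\Q_\va$ minimize \eqref{LdG} with trace $\Q_b$. Denote by $\cM$ the set of minimizers of \eqref{Dir} with this trace, and by $m_0$ their energy. Then the maxima
$$
N_*:=\max_{\PP\in\cM}N(\PP,\om),\qquad W_*:=\max\{W(\PP,\om):\PP\in\cM,\ N(\PP,\om)=N_*\}
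$$
exist, and the following statements hold.
\begin{enumerate}[label=$(\arabic*)$]
\item As $\va\to0^+$,
\begin{align}
E_\va(\Q_\va,\om)&=m_0-2\kappa N_*\va-W_*\va^2+o(\va^2),\label{energyexp}\\
\int_\om\f1{\va^2}f(\Q_\va)\,\ud x&=\kappa N_*\va+W_*\va^2+o(\va^2).\label{bulkexp}
\end{align}
\item If $\va_i\to0^+$ and $\Q_{\va_i}\to\Q_0$ in $H^1(\om)$, then $N(\Q_0,\om)=N_*$ and $W(\Q_0,\om)=W_*$.
\item\label{global3} If, in addition, $\Q_0$ is nondegenerate in $\om$, then
$$
|\Q_{\va_i}-\Q_0|\le\f{C\va_i^2}{(\va_i+\rho_{\Q_0})^2}\quad\text{in }\om,\qquad\|\Q_{\va_i}-\Q_0\|_{L^p(\om)}\le C_p\vartheta_p(\va_i).
$$
\end{enumerate}
\end{thm}

\begin{rem}
Each defect lowers the energy by $2\kappa\va$ to leading order, so the model favors defects. Hardt and Lin \cite{HL89} constructed boundary data on a ball with one smooth and one singular minimizer. By Theorem \ref{global}, the smooth one is not a limit of Landau-de Gennes minimizers with these data.
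\end{rem}

\begin{rem}
The first two statements of Theorem \ref{global} need neither uniqueness nor nondegeneracy. The third is false in general without nondegeneracy; see Proposition \ref{sharp2}. On a ball, Lemma \ref{rigid} shows that the minimizer of \eqref{Dir} is unique and nondegenerate whenever $\Q_b$ is the trace of a local minimizer on a larger ball that is smooth near $\pa\om$. Such data include the hedgehog. They are dense in $C^\infty(\pa\om,\cN)$, as one sees by dilating a minimizer.
\end{rem}

\begin{rem}
We do not determine the shape of an entire minimizer or decide whether it is unique, and we have no closed formula for $\kappa$. Unequal elastic constants are not treated.
\end{rem}

\subsection{Difficulties and strategies}
The covering method of \cite{FWW25a} bounds the number of cores but does not compare $\Q_\va$ with a harmonic map. We make this comparison in the norm $\sup\rho^2|\Q_\va-\PP_\va|$, by a blow-up argument of the kind used in gluing constructions \cite{PR00}. Homogeneous Jacobi fields of the hedgehog have no degree in the interval $(-\f{1+\sqrt{17}}2,-1)$, which contains $-2$. This prevents the norm from concentrating at a defect. Otherwise we obtain a Jacobi field of $\Q_0$ that may be singular. Conservation of force and torque makes it admissible. It then vanishes, because a minimizer is nondegenerate on every smaller ball. This last fact is a linear version of a uniqueness theorem of Almgren and Lieb \cite{AL88}.

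For the expansions we also need the rate at which a harmonic map approaches its tangent map. Some positive power is known \cite{GW89,Sim96}. We need a power larger than $1$, and we prove the power $\f32$. At radius $\sg=\va^{4/7}$ the errors $\va^2/\sg^2$ and $\sg^{3/2}$ coincide. At this radius one core can be exchanged for another at a cost $O(\va^{16/7})=o(\va^2)$. All cores therefore have the same renormalized energy, although we cannot classify them, and the Pohozaev identity gives their bulk energy. The planar Ginzburg-Landau analogues are the core constant of \cite{BBH94} and the quantization theorem of \cite{BMR94}.

\subsection{Organization of this paper}
Section \ref{pre} collects the estimates for \eqref{LdG} and the facts on harmonic maps and Jacobi fields. Section \ref{pf} contains the weighted estimate, the analysis of cores, and the proofs of the results above. Section \ref{sharp} discusses sharpness.

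\subsection{Notations and conventions}
\begin{itemize}
\item $C$ and $c_0$ denote positive constants that may change from line to line. They do not depend on $\va$ or on the index of a sequence.
\item Repeated coordinate indices are summed. For matrices, $\A:\mathbf B=\A_{jk}\mathbf B_{jk}$ and $[\A,\mathbf B]=\A\mathbf B-\mathbf B\A$.
\item $B_r(x)$ is the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. The outer unit normal is $\nu$.
\item Near the origin, with $r=|x|$, we write $g=O_*(r^\alpha)$ if $|\na^kg|\le C_kr^{\alpha-k}$ for all $k\ge0$.
\item Along a sequence we write $\Q_i$ for $\Q_{\va_i}$.
\end{itemize}

\section{Preliminary}\label{pre}

\subsection{The vacuum manifold}
At $\uu=s_*(\n\otimes\n-\f13\I)$, the tangent space of $\cN$ is $\{\n\otimes v+v\otimes\n:v\perp\n\}$. The normal space consists of the elements of $\Ss_0$ that have $\n$ as an eigenvector. Let $\pi(\uu)$ be the orthogonal projection onto the tangent space, and write $\Y^\perp=\Y-\pi(\uu)\Y$ when the base point is clear. The gradient of $f$ in $\Ss_0$ is
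$$
Df(\Q)=-a\Q-b\Big(\Q^2-\f13|\Q|^2\I\Big)+c|\Q|^2\Q .
$$
Using $2cs_*^2=bs_*+3a$, one finds that $D^2f(\uu)$ vanishes on the tangent space, equals $\lu$ on $\R\uu$, and equals $\lb$ on $\{\Z\in\Ss_0:\Z\n=0\}$.

Let $\Pi$ be the nearest point projection onto $\cN$. For $\Q$ near $\cN$ write $\Q=\uu+\Z$ with $\uu=\Pi(\Q)$. Since $Df(\Q)$ is a polynomial in the matrix $\Q$, it is normal at $\uu$. Hence
\be
\pi(\uu)Df(\Q)=0,\qquad\Z=\cB(\Q)Df(\Q),\qquad\Z:Df(\Q)\ge c_0|\Z|^2,\label{normal}
\ee
where $\cB(\Q):=\big(\pi(\uu)+\int_0^1D^2f(\uu+t\Z)\,\ud t\big)^{-1}$ is smooth near $\cN$.

For a map $\uu$ with values near $\cN$, put
$$
\A(\uu):=D^2\Pi(\uu)[\pa_k\uu,\pa_k\uu],\qquad\TT(\uu):=\Delta\uu-\A(\uu),
$$
and let $\cL_\uu$ be the linearization of $\TT$ at $\uu$. It is the Laplacian plus lower order terms whose coefficients depend only on $\uu$ and $\na\uu$. If $\uu$ is $\cN$-valued, then $\TT(\uu)=\pi(\uu)\Delta\uu$ is its tension field, and
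$$
\A(\uu)=(\Delta\uu)^\perp=2s_*(\G-|\na\n|^2\n\otimes\n).
$$
In this case we set $\z(\uu):=\cB(\uu)\A(\uu)$, which is the normal corrector of \cite{NZ13}. The component of $\A(\uu)$ along $\uu$ is $-3s_*|\na\n|^2(\n\otimes\n-\f13\I)$, and this gives $w(\uu)=\f12\A(\uu):\z(\uu)$. Consequently, for every $\Y\in\Ss_0$,
\be
\f12D^2f(\uu)\Y:\Y-\A(\uu):\Y=-w(\uu)+\f12D^2f(\uu)(\Y-\z(\uu)):(\Y-\z(\uu)).\label{square}
\ee
If $\Z$ is a bounded normal field along $\uu$, then $\na\uu:\na\Z=-\A(\uu):\Z$. Therefore
\be
e_\va(\uu+\Z)=\f12|\na\uu|^2+\f12|\na\Z|^2+\f1{2\va^2}D^2f(\uu)\Z:\Z-\A(\uu):\Z+O(\va^{-2}|\Z|^3).\label{density}
\ee

\subsection{Euler-Lagrange equation and conservation laws}
Local minimizers of \eqref{LdG} are smooth and solve
\be
\va^2\Delta\Q=Df(\Q).\label{EL}
\ee

\begin{lem}\label{apriori}
If $\va\le1$ and $\Q$ solves \eqref{EL} in $B_{2r}$, then $|\na^k\Q|\le C(a,b,c,k,r)\va^{-k}$ in $B_{r/2}$ for all $k\ge0$.
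\end{lem}
\begin{proof}
The function $g=|\Q|^2$ satisfies $\va^2\Delta g\ge cg^2-C$. For large $L=L(a,b,c,r)$, the function $L(r^2-|x|^2)^{-2}$ is a supersolution in $B_r$ that blows up on $\pa B_r$. This proves the case $k=0$. The other cases follow from Schauder estimates after rescaling by $\va$.
\end{proof}

\begin{lem}\label{taylor}
Let $\PP$ be a smooth harmonic map into $\cN$, let $\Q=\PP+\Y$ solve \eqref{EL}, and let $r\ge\va$. Suppose that, at some point, $|\na\PP|\le L/r$ and $|\Y|+r^2|\na^2\Y|\le L\va^2/r^2$. Then, at that point and with constants depending only on $a,b,c,L$,
$$
\Y^\perp=\va^2\z(\PP)+O(\va^4r^{-4}),\qquad f(\Q)=\va^4w(\PP)+O(\va^6r^{-6}).
$$
\end{lem}
\begin{proof}
Expanding \eqref{EL} gives $D^2f(\PP)\Y=\va^2\A(\PP)+O(\va^4r^{-4})$, which is the first claim. Insert it into $f(\Q)=\f12D^2f(\PP)\Y:\Y+O(|\Y|^3)$.
\end{proof}

Solutions of \eqref{EL} satisfy
$$
\pa_j\big(e_\va(\Q)\delta_{jk}-\pa_j\Q:\pa_k\Q\big)=0,\qquad\pa_k[\Q,\pa_k\Q]=0 .
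$$
The second identity holds because $Df(\Q)$ commutes with $\Q$. The first gives the Pohozaev identity
\be
E_\va(\Q,B_r)+\f2{\va^2}\int_{B_r}f(\Q)=r\int_{\pa B_r}\big(e_\va(\Q)-|\pa_r\Q|^2\big),\label{poh}
\ee
and hence the monotonicity of $r^{-1}E_\va(\Q,B_r)$. Define the force and the torque through a sphere $S$ by
$$
\cF_S(\Q):=\int_S\Big(\f12|\na\Q|^2\nu-\pa_\nu\Q:\na\Q\Big),\qquad\cT_S(\Q):=\int_S[\Q,\pa_\nu\Q].
$$
For a solution defined near the closed ball bounded by $S$,
\be
\cF_S(\Q)=-\f1{\va^2}\int_Sf(\Q)\nu,\qquad\cT_S(\Q)=0.\label{flux}
\ee
For a local minimizer $\PP$ of \eqref{Dir}, inner variations and variations by pointwise rotations give the same conservation laws in the sense of distributions, without the potential. Thus \eqref{poh} holds without $f$, and $\cF_S(\PP)=0$ and $\cT_S(\PP)=0$, on spheres that avoid $\sing\PP$.

\subsection{Compactness and regularity}
We quote the compactness theorem \cite[Proposition 2.3]{FWW25a}, \cite{Can17}, combined with small energy regularity \cite[Lemma 7]{MZ10}, \cite[Lemmas 2.5 and 2.6]{FWW25a}. The $L^\infty$ bound assumed there is supplied by Lemma \ref{apriori}.

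\begin{prop}\label{compact}
Let $\va_i\to0^+$, and let $\Q_i$ be local minimizers of $E_{\va_i}$ in $\om$ with locally bounded energy. Along a subsequence, $\Q_i$ converges strongly in $H^1_{\loc}$ to a local minimizer $\Q_0$ of \eqref{Dir}, and $\va_i^{-2}f(\Q_i)\to0$ in $L^1_{\loc}$. Moreover, $e_{\va_i}(\Q_i)$ is uniformly bounded on compact subsets of $\om\setminus\sing\Q_0$.
\end{prop}

For the Dirichlet problem, the next lemma is contained in \cite{NZ13}. We include a proof of the local version.

\begin{lem}\label{smooth}
In Proposition \ref{compact}, with $\Z_i=\Q_i-\Pi(\Q_i)$,
$$
\Q_i\to\Q_0,\qquad\va_i^{-2}\Z_i\to\z(\Q_0),\qquad\va_i^{-4}f(\Q_i)\to w(\Q_0)\qquad\text{in }C^\infty_{\loc}(\om\setminus\sing\Q_0).
$$
\end{lem}
\begin{proof}
Drop the index and rescale so that $e_\va(\Q)\le C$ in $B_1$. Then $|\na\Q|\le C$ and $|\Z|\le C\va$. The function $\f12\dist^2(\cdot,\cN)$ has gradient $\Z$. Its Hessian is nonnegative on $\cN$, and so is bounded below by $-C|\Z|$. By \eqref{normal} and \eqref{EL},
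\be
\Delta|\Z|^2\ge2c_0\va^{-2}|\Z|^2-C|\Z|\ge c_0\va^{-2}|\Z|^2-C\va^2.\label{subsol}
\ee
Compare $|\Z|^2$ with $L\va^4+L\va^2\exp(\lambda(|x|^2-1)/\va)$, where $L$ is large and $\lambda>0$ is small. This gives $|\Z|\le C\va^2$ locally, so $\Y:=\Delta\Q$ is locally bounded.

Apply $\Delta$ to \eqref{EL} and use $\pi(\Pi(\Q))\Y=0$. We obtain
$$
-\va^2\Delta\Y+\mathcal K(\Q)\Y=-D^3f(\Q)[\pa_k\Q,\pa_k\Q],\qquad\mathcal K(\Q):=D^2f(\Q)+\pi(\Pi(\Q)),
$$
where $\mathcal K(\Q)$ is uniformly positive definite. We claim that $\|\Q\|_{H^{m+2}}+\va\|\Y\|_{H^{m+1}}$ is locally bounded for each $m\ge0$. For $m=0$, test the equation with $\chi^2\Y$, where $\chi$ is a cutoff function.

Assume the claim for $m-1$, and let $\V$ be a derivative of $\Y$ of order $m$. Then $-\va^2\Delta\V+\mathcal K(\Q)\V=\mathbf F$. Moser's product and commutator inequalities bound $\mathbf F$ in $L^2_{\loc}$, since $\Q$ is locally bounded in $W^{1,\infty}\cap H^{m+1}$ and $\Y$ in $L^\infty\cap H^{m-1}$. Testing with $\chi^2\V$ gives
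$$
\int\chi^2(|\V|^2+\va^2|\na\V|^2)\le C\int\chi^2|\mathbf F|^2+C\va^2\int|\na\chi|^2|\V|^2\le C.
$$
As $\Delta\Q=\Y$, the claim follows for $m$. Thus $\Q_i\to\Q_0$ smoothly. The other two limits follow from $\va^{-2}\Z=\cB(\Q)\Delta\Q$.
\end{proof}

\begin{lem}\label{linearize}
Let $h_i\to0^+$, let $\Q_i$ solve \eqref{EL} with parameter $h_i$ in an open set, and let $\PP_i$ be smooth harmonic maps there. Assume that both sequences converge in $C^\infty_{\loc}$ to the same map $\PP$. Suppose that $\delta_i\ge h_i^2$ and that $\J_i:=(\Q_i-\PP_i)/\delta_i$ is locally uniformly bounded. Then $\J_i$ is bounded in $C^k_{\loc}$ for every $k$. If $h_i^2/\delta_i\to0$, every limit of $\J_i$ is a Jacobi field along $\PP$.
\end{lem}
\begin{proof}
Let $\uu_i=\Pi(\Q_i)$, $\Z_i=\Q_i-\uu_i$ and $\phi_i=\uu_i-\PP_i$. By \eqref{normal}, $\Z_i=O(h_i^2)$ in every $C^k_{\loc}$, and $\pi(\uu_i)\Delta\Q_i=0$. Hence
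\be
\Big(\int_0^1\cL_{\PP_i+t\phi_i}\,\ud t\Big)\phi_i=\TT(\uu_i)-\TT(\PP_i)=-\pi(\uu_i)\Delta\Z_i.\label{difference}
\ee
The coefficients on the left converge smoothly to those of $\cL_\PP$. Schauder estimates give the bounds, and the limit solves $\cL_\PP\J=0$ if $h_i^2/\delta_i\to0$. It is tangent to $\cN$ because the normal part of $\phi_i$ at $\PP_i$ is $O(|\phi_i|^2)$.
\end{proof}

\subsection{Minimizing harmonic maps}
On a ball, a map in $H^1(\cdot,\cN)$ lifts to $\Ss^2$ \cite{BZ11}, and the lift of a minimizer is a minimizer. We use the following classical results.

\begin{prop}\label{classical}
\begin{enumerate}[label=$(\arabic*)$]
\item \textup{(\cite{SU82,Luc88,Sim96})} A local minimizer of \eqref{Dir} is real analytic outside a discrete set. A sequence of local minimizers with locally bounded energy subconverges strongly in $H^1_{\loc}$ to a local minimizer, and smoothly away from the singular set of the limit.
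\item \textup{(\cite{BCL86})} The nonconstant $0$-homogeneous local minimizers are the maps $\HH_\RR$. In particular, $r^{-1}E_0(\PP,B_r(\xi))\to\Theta$ at every singular point $\xi$. The map $\HH$ is the unique minimizer in $B_1$ with its trace.
\item\label{classical3} \textup{(\cite{SU83,HL87,AL88})} A minimizer with smooth trace on a smooth bounded domain is smooth near and up to the boundary. On a ball, if the traces of minimizers converge in $C^\infty$, then a subsequence converges to a minimizer, strongly in $H^1$ and smoothly near and up to the boundary.
\end{enumerate}
\end{prop}

We also use Topping's inequality \cite[Lemma 1]{Top97}. If $\n:\Ss^2\to\Ss^2$ is smooth, has degree $\pm1$, and has energy sufficiently close to $4\pi$, then
\be
\f12\int_{\Ss^2}|\na\n|^2-4\pi\le C\int_{\Ss^2}\big|\Delta\n+|\na\n|^2\n\big|^2.\label{topping}
\ee

Tangent fields along $\HH$ have the form $\iota(v):=s_*(\hat x\otimes v+v\otimes\hat x)$ with $v\perp\hat x$. In polar coordinates,
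\be
\cL_\HH\iota(v)=r^{-2}\iota\big((r\pa_r)^2v+r\pa_rv-\cJ v\big).\label{polar}
\ee
Here $\cJ$ is the Jacobi operator of the identity of $\Ss^2$, namely the Hodge Laplacian on vector fields minus $2$; see \cite{Smi75}. Its eigenvalues are $\ell(\ell+1)-2$ for $\ell\ge1$, and
\be
\ker\cJ=\{\tau-(\tau\cdot\hat x)\hat x+\mathbf m\times\hat x:\tau,\mathbf m\in\R^3\}.\label{kernel}
\ee
Each eigencomponent of a Jacobi field along $\HH$ is thus a combination of $r^{\gamma_\ell}$ and $r^{-1-\gamma_\ell}$, where $\gamma_\ell\ge0$ and $\gamma_\ell(\gamma_\ell+1)=\ell(\ell+1)-2$. We have
$$
\gamma_1=0,\qquad\gamma_\ell\ge\gamma_2=\f{\sqrt{17}-1}2>\f32\quad\text{for }\ell\ge2.
$$

\begin{lem}\label{liouville}
\begin{enumerate}[label=$(\arabic*)$]
\item A Jacobi field along $\HH$ on $\R^3\setminus\{0\}$ with $|\J|\le C|x|^{-2}$ is zero.
\item A local minimizer $\PP$ of \eqref{Dir} on $\R^3$ with $E_0(\PP,B_r)\le Cr$ for all $r$ and $|\PP-\HH|\le C|x|^{-2}$ equals $\HH$.
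\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because none of the exponents $\gamma_\ell$, $-1-\gamma_\ell$ equals $-2$.

For the second, we argue as in \cite{AL88}. The maps $\PP(\lambda\,\cdot)$ converge strongly to $\HH$ as $\lambda\to\infty$. Hence $r^{-1}E_0(\PP,B_r(\xi))\to\Theta$ as $r\to\infty$, for every $\xi$. Since $\HH|_{\Ss^2}$ is not null-homotopic, $\PP$ has a singular point $\xi$, where its density is $\Theta$. By monotonicity, $\PP$ is homogeneous about $\xi$, so $\PP=\HH_\RR(\cdot-\xi)$. The decay assumption forces $\HH_\RR=\HH$. It also forces $\xi=0$, because $\xi\cdot\na\HH$ is homogeneous of degree $-1$ and is nonzero for $\xi\ne0$.
\end{proof}

\begin{lem}\label{decay}
There is $\eta>0$ with the following property. If $\PP$ is a local minimizer of \eqref{Dir} in $B_4$, $0\in\sing\PP$, and $\f14E_0(\PP,B_4)\le\Theta+\eta$, then for some $\RR\in SO(3)$,
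\be
|\na^k(\PP-\HH_\RR)|\le C_k|x|^{\f32-k}\quad\text{in }B_{1/2}\setminus\{0\},\qquad k\ge0.\label{threehalves}
\ee
The constants $C_k$ do not depend on $\PP$. In particular, $w(\PP)=\beta/(4\pi|x|^4)+O(|x|^{-5/2})$.
\end{lem}
\begin{proof}
Put $\psi=x\cdot\na\PP$, which is a Jacobi field. The monotonicity formula reads
$$
d(r):=\f1rE_0(\PP,B_r)-\Theta=\int_{B_r}|\psi|^2|x|^{-3}\le\eta .
$$
By Proposition \ref{classical}, if $\eta$ is small, then for every $r\le1$ the map $\PP(r\,\cdot)$ is smooth on $B_3\setminus B_{1/4}$, has uniformly bounded derivatives there, and is $C^1$-close to some $\HH_\RR$. Elliptic estimates for $\psi$ give
\be
\sup_{\pa B_r}r^{2k}|\na^k\psi|^2\le C_k\int_{B_{2r}\setminus B_{r/2}}|\psi|^2|x|^{-3}\le C_kd(2r).\label{psi}
\ee
The Pohozaev identity shows that $d(r)\le\f12\int_{\Ss^2}|\na_{\Ss^2}\PP(r\,\cdot)|^2-\Theta$. The tension field of $\PP(r\,\cdot)|_{\Ss^2}$ is $-\pi(\PP)(r\pa_r\psi+\psi)$. Applying \eqref{topping} to a lift and using \eqref{psi}, we get
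\be
d(r)\le C_*\int_{B_{2r}\setminus B_{r/2}}|\psi|^2|x|^{-3},\label{hole}
\ee
with $C_*$ independent of the small number $\eta$.

Fix $\theta\in(0,\f14)$ with $C_*(2\theta)^{2\gamma_2}<\theta^3$. We claim that $d(\theta r)\le\theta^3d(r)$ for $r\le1$ if $\eta$ is small. Otherwise, after rescaling, there are maps $\PP_i$ with $\eta_i\to0$ and $d_i(\theta)>\theta^3d_i(1)$. Along a subsequence, $\PP_i\to\HH_\RR$, and $\psi_i/\sqrt{d_i(1)}$ converges smoothly in $B_1\setminus\{0\}$ to a Jacobi field $\psi$ along $\HH_\RR$ with $\int_{B_1}|\psi|^2|x|^{-3}\le1$. This bound excludes every exponent that is not positive. By orthogonality, $\int_{B_{2\theta}}|\psi|^2|x|^{-3}\le(2\theta)^{2\gamma_2}$. Now \eqref{hole} gives $\theta^3\le C_*(2\theta)^{2\gamma_2}$, a contradiction.

Hence $d(r)\le Cr^3$, and $\psi=O_*(r^{3/2})$ by \eqref{psi}. Integrating along rays, we find that $\PP(r\,\cdot)$ converges at this rate as $r\to0$. The limit is a tangent map, so it is some $\HH_\RR$.
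\end{proof}

The next statement is a quantitative form of the stability of singularities in \cite{HL89}.

\begin{cor}\label{stable}
Let local minimizers $\PP_i$ of \eqref{Dir} converge in $H^1_{\loc}$ to $\PP$, and let $\xi\in\sing\PP$. There are $r_0>0$, points $\xi_i\to\xi$ and rotations $\RR_i$ such that, for large $i$,
$$
|\na^k(\PP_i(\xi_i+y)-\HH_{\RR_i}(y))|\le C_k|y|^{\f32-k}\quad\text{for }0<|y|\le r_0 .
$$
\end{cor}
\begin{proof}
On small spheres about $\xi$, the map $\PP$ is not null-homotopic, and the convergence is uniform. So there are $\xi_i\in\sing\PP_i$ with $\xi_i\to\xi$. Choose $r$ with $r^{-1}E_0(\PP,B_r(\xi))<\Theta+\eta$. The same inequality holds for $\PP_i$ and $\xi_i$ when $i$ is large, and Lemma \ref{decay} applies after rescaling.
\end{proof}

\subsection{Jacobi fields at a defect}
The fields $\tau\cdot\na\PP+[\Xi,\PP]$ will be called \emph{rigid}. They are the derivatives at $t=0$ of the local minimizers $e^{t\Xi}\PP(x+t\tau)e^{-t\Xi}$. Hence they are Jacobi fields, and the linearizations $D\cF_S(\PP)$ and $D\cT_S(\PP)$ vanish on them.

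\begin{lem}\label{balanced}
Let $\xi$ be a singular point of a local minimizer $\PP$ of \eqref{Dir}. Let $\J$ be a Jacobi field near $\xi$ with $|\J|\le C|x-\xi|^{-2}$. Suppose that $D\cF_S(\PP)[\J]=0$ and $D\cT_S(\PP)[\J]=0$ for all small spheres $S$ centered at $\xi$. Then \eqref{admissible} holds.
\end{lem}
\begin{proof}
By Lemma \ref{decay}, we may assume that $\xi=0$ and $\PP=\HH+O_*(r^{3/2})$.

\emph{Step 1.} Let $\alpha\in\{-\f12,1\}$, and let $\J$ be any Jacobi field with $\J=O(r^{\alpha-3/2})$. We show that
\be
\J=r^{-1}\iota(v_{-1})+\iota(v_0)+O_*(r^\alpha)\quad\text{for some }v_{-1},v_0\in\ker\cJ.\label{Jexp}
\ee
Schauder estimates give $\J=O_*(r^{\alpha-3/2})$. Write $\pi(\HH)\J=\iota(v)$. Then $\J-\iota(v)=O_*(r^\alpha)$ and $\cL_\HH\iota(v)=O_*(r^{\alpha-2})$. With $t=\log r$, formula \eqref{polar} becomes
$$
v_{tt}+v_t-\cJ v=O(e^{\alpha t}).
$$
Integrating twice, we see that the projection of $v$ onto $\ker\cJ$ equals $e^{-t}v_{-1}+v_0+O(e^{\alpha t})$.

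Let $g(t)$ be the $L^2(\Ss^2)$ norm of the orthogonal part of $v$. Since $\cJ\ge4$ on that part, $g''+g'-4g\ge-Ce^{\alpha t}$ wherever $g>0$. As $\alpha^2+\alpha<4$, the function $Le^{\alpha t}+\delta e^{-(1+\gamma_2)t}$ is a supersolution for large $L$ and every $\delta>0$. It exceeds $g=O(e^{-2t})$ as $t\to-\infty$, and it exceeds $g$ at a fixed endpoint if $L$ is large. The maximum principle and the limit $\delta\to0$ give $g\le Le^{\alpha t}$. Elliptic estimates for the remainder now yield \eqref{Jexp}.

\emph{Step 2.} Apply Step 1 to the given field with $\alpha=-\f12$, and write $v_{-1}$ as in \eqref{kernel}. Letting the radius of $S$ tend to zero in the torque condition, we obtain
$$
0=\int_{\Ss^2}[\HH,\iota(v_{-1})]=s_*^2\int_{\Ss^2}(\hat x\otimes v_{-1}-v_{-1}\otimes\hat x).
$$
Equivalently, $0=\int_{\Ss^2}\hat x\times v_{-1}=\f{8\pi}3\mathbf m$. Hence $r^{-1}\iota(v_{-1})=\tau\cdot\na\HH$, and $\J':=\J-\tau\cdot\na\PP=O(r^{-1/2})$.

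The field $\J'$ still satisfies both conditions of the lemma. Step 1 with $\alpha=1$ gives $\J'=\iota(v_0)+O_*(r)$, where $v_0=\tau'-(\tau'\cdot\hat x)\hat x+\mathbf m'\times\hat x$. The force condition gives in the limit
$$
0=\int_{\Ss^2}(\na\HH:\na\iota(v_0))\,\hat x=2s_*^2\int_{\Ss^2}(\operatorname{div}_{\Ss^2}v_0)\,\hat x=-\f{16\pi}3s_*^2\tau'.
$$
Thus $\iota(v_0)=[\Xi,\HH]$, where $\Xi x=\mathbf m'\times x$. This proves \eqref{admissible}.
\end{proof}

\begin{lem}\label{rigid}
Let $\PP$ be a local minimizer of \eqref{Dir} in $\om$, and let $D\subset\subset\om$ be a ball with $\pa D\cap\sing\PP=\emptyset$. Then $\PP$ is the only minimizer in $D$ with its trace, and it is nondegenerate in $D$.
\end{lem}
\begin{proof}
Take a ball $D'$ with $D\subset\subset D'\subset\subset\om$ and no singular points in $\ol{D'}\setminus D$. Uniqueness is due to \cite{AL88}: another minimizer in $D$, extended by $\PP$, minimizes in $D'$, and so equals $\PP$ by analyticity.

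Let $\V$ be a smooth tangent field on $D'\setminus\sing\PP$ that vanishes near $\pa D'$. Assume that on a ball $B_{3\sg}(\xi)$ about each singular point it equals a rigid field $\K_\xi=\tau_\xi\cdot\na\PP+[\Xi_\xi,\PP]$. We claim that
\be
q(\V):=-\int_{D'}\V:\cL_\PP\V\ge0.\label{second}
\ee
The integrand vanishes near the singular points. Let $\chi_\xi$ be a cutoff function supported in $B_{3\sg}(\xi)$ and equal to $1$ on $B_{2\sg}(\xi)$. For small $t$ set
$$
\PP_t^\xi(x):=e^{t\Xi_\xi}\PP(x+t\tau_\xi)e^{-t\Xi_\xi},\qquad\uu_t:=\Pi\Big(\PP+t\V+\sum_\xi\chi_\xi(\PP_t^\xi-\PP-t\K_\xi)\Big).
$$
Then $\uu_t=\PP^\xi_t$ on $B_{2\sg}(\xi)$. Outside the balls $B_\sg(\xi)$, the family is smooth in $(t,x)$ and $\pa_t\uu_t|_{t=0}=\V$. With $S_\xi=\pa B_\sg(\xi)$,
$$
\f{\ud}{\ud t}E_0(\uu_t,B_\sg(\xi))=\f12\int_{S_\xi}|\na\uu_t|^2\,\tau_\xi\cdot\nu .
$$
On the complement of these balls we integrate by parts, using $\pa_t\uu_t=\tau_\xi\cdot\na\uu_t+[\Xi_\xi,\uu_t]$ on $S_\xi$. The result is
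$$
\f{\ud}{\ud t}E_0(\uu_t,D')=-\int_{D'\setminus\bigcup B_\sg(\xi)}\TT(\uu_t):\pa_t\uu_t+\sum_\xi\Big(\tau_\xi\cdot\cF_{S_\xi}(\PP^\xi_t)-\tr\big(\Xi_\xi\cT_{S_\xi}(\PP^\xi_t)\big)\Big).
$$
The last sum is zero. So the second derivative at $t=0$ equals $q(\V)$, and minimality gives \eqref{second}.

By approximation in $H^1$ near $\pa D$, inequality \eqref{second} extends to fields that are continuous across $\pa D$ and smooth up to it from each side. For these fields one adds to $q(\V)$ the jump term $\int_{\pa D}\V:(\pa_\nu\V^{\rm in}-\pa_\nu\V^{\rm out})$.

Now let $\J$ be an admissible Jacobi field with $\J=0$ on $\pa D$. At each $\xi$ it differs from a rigid field $\K_\xi$ by a Jacobi field of size $O(|x-\xi|)$. Cut off this remainder in $B_t(\xi)$, extend the result by zero outside $D$, and call it $\J_t$. On the transition annuli, both $\J_t$ and $\cL_\PP\J_t$ are $O(t^{-1})$. Hence $q(\J_t)=O(t)$. If $\Psi$ is a smooth tangent field supported near $\pa D$ and $\lambda\in\R$, Green's formula gives
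$$
0\le q(\J_t+\lambda\Psi)=O(t)+2\lambda\int_{\pa D}\Psi:\pa_\nu\J+\lambda^2q(\Psi).
$$
Letting $t\to0$ and then $\lambda\to0^\pm$, we see that the boundary integral vanishes. Since $\pa_\nu\J$ is tangent to $\cN$ on $\pa D$, it is zero. The extension of $\J$ by zero therefore solves $\cL_\PP\J=0$ in the connected set $D'\setminus\sing\PP$. This elliptic system has analytic coefficients, so $\J=0$.
\end{proof}

\section{Proof of main theorem}\label{pf}

\subsection{The weighted estimate}

\begin{prop}\label{weighted}
Let $D$ be a smooth bounded domain and $\va_i\to0^+$. Let $\Q_i$ be local minimizers of $E_{\va_i}$ in $D$ with bounded energy, and let $\PP_i$ be local minimizers of \eqref{Dir} in $D$. Assume that both sequences converge in $H^1_{\loc}(D)$ to a map $\Q_0$ that is nondegenerate in $D$. Assume also that on a fixed neighborhood $\Gamma$ of $\pa D$ in $\ol D$ all these maps are smooth, and that
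$$
\Q_i,\PP_i\to\Q_0\text{ in }C^1(\Gamma),\qquad\dist(\Q_i,\cN)\le C\va_i^2\text{ in }\Gamma,\qquad\Pi(\Q_i)=\PP_i\text{ on }\pa D .
$$
Then, for large $i$ and with $\rho_i=\rho_{\PP_i}$,
\be
|\na^k(\Q_i-\PP_i)|\le\f{C\va_i^2}{\rho_i^k(\va_i+\rho_i)^2}.\label{weightedest}
\ee
For $k=0$ this holds in $D\setminus\sing\PP_i$. For $k=1,2$ it holds on each compact subset of $D$, off $\sing\PP_i$.
\end{prop}
\begin{proof}
By Lemma \ref{apriori} and the hypothesis on $\Gamma$, the maps $\Q_i$ are uniformly bounded. For $k=0$ it is therefore enough to show that
$$
X_i:=\sup_D\rho_i^2|\Q_i-\PP_i|\le C\va_i^2 .
$$
Suppose that $X_i/\va_i^2\to\infty$ along a subsequence. We pass to further subsequences freely. Choose $x_i$ with $r_i:=\rho_i(x_i)>0$ and $r_i^2|\Q_i-\PP_i|(x_i)\ge X_i/2$. By Corollary \ref{stable}, $\rho_i\to\rho_{\Q_0}$ uniformly.

\emph{Case 1: $r_i\to0$.} Then $x_i$ tends to a singular point $\xi$ of $\Q_0$. Take $\xi_i$ and $\RR_i$ from Corollary \ref{stable}, so that $r_i=|x_i-\xi_i|$. Define
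$$
\wt\Q_i(y):=\RR_i^\T\Q_i(\xi_i+r_iy)\RR_i,\qquad\wt\PP_i(y):=\RR_i^\T\PP_i(\xi_i+r_iy)\RR_i,\qquad h_i:=\f{\va_i}{r_i},\qquad\delta_i:=\f{X_i}{r_i^2}.
$$
We have $\delta_i\le C$ and $h_i^2/\delta_i\to0$, so $h_i\to0$. On balls that exhaust $\R^3$,
$$
|\wt\Q_i-\wt\PP_i|\le\delta_i|y|^{-2},
$$
and the left side is at least $\delta_i/2$ at some point of $\Ss^2$.

By Corollary \ref{stable}, $\wt\PP_i\to\HH$ smoothly away from the origin. The maps $\wt\Q_i$ are local minimizers of $E_{h_i}$, and $E_{h_i}(\wt\Q_i,B_r)\le Cr$ on these balls by monotonicity. By Proposition \ref{compact}, they converge to a local minimizer of \eqref{Dir} on $\R^3$ that differs from $\HH$ by at most $C|y|^{-2}$. By Lemma \ref{liouville}, the limit is $\HH$. By Lemma \ref{smooth}, the convergence is smooth away from the origin.

Lemma \ref{linearize} now shows that $(\wt\Q_i-\wt\PP_i)/\delta_i$ converges to a Jacobi field along $\HH$. This field is nonzero and bounded by $|y|^{-2}$, which contradicts Lemma \ref{liouville}.

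\emph{Case 2: $r_i\ge c_0>0$.} By Lemma \ref{linearize}, $\J_i:=(\Q_i-\PP_i)/X_i$ converges in $C^\infty_{\loc}(D\setminus\sing\Q_0)$ to a Jacobi field $\J$ with $|\J|\le\rho_{\Q_0}^{-2}$.

We check that the convergence is uniform near $\pa D$. On $\Gamma$ write $\Q_i=\uu_i+\Z_i$ with $\uu_i=\Pi(\Q_i)$, and put $\pi_i=\pi(\uu_i)$. Since $\Z_i=O(\va_i^2)$, equation \eqref{EL} bounds $\Delta\Q_i$. Hence $\na\pi_i$ and $\Delta\pi_i$ are bounded. As $\pi_i\Z_i=0$, the right side of \eqref{difference} equals
$$
-\pi_i\Delta\Z_i=2\pa_k\big((\pa_k\pi_i)\Z_i\big)-(\Delta\pi_i)\Z_i .
$$
Thus $(\uu_i-\PP_i)/X_i$ is bounded on $\Gamma$, vanishes on $\pa D$, and solves a system whose principal part is $\Delta$ and whose other coefficients are bounded. The right side has the form $\operatorname{div}\mathbf F_i+\mathbf F_i'$ with $\mathbf F_i,\mathbf F_i'\to0$ uniformly. Caccioppoli's inequality bounds this solution in $H^1$ near $\pa D$. Since $L^2\subset W^{-1,6}$, the Calder\'on-Zygmund estimate then bounds it in $W^{1,6}\subset C^{0,1/2}$ on a smaller neighborhood. Therefore $\J_i\to\J$ uniformly near $\pa D$, and $\J=0$ on $\pa D$. By elliptic regularity, $\J$ is smooth up to $\pa D$. As $|\J_i(x_i)|\ge\f12$, we have $\J\ne0$.

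Let $S$ be a small sphere centered at a singular point of $\Q_0$. By \eqref{flux} and Lemma \ref{smooth},
$$
\cF_S(\Q_i)-\cF_S(\PP_i)=O(\va_i^2),\qquad\cT_S(\Q_i)-\cT_S(\PP_i)=0 .
$$
Both functionals are quadratic. Dividing by $X_i$ and passing to the limit gives $D\cF_S(\Q_0)[\J]=0$ and $D\cT_S(\Q_0)[\J]=0$. By Lemma \ref{balanced}, $\J$ is admissible. This contradicts nondegeneracy and proves \eqref{weightedest} for $k=0$.

\emph{Derivatives.} Suppose that \eqref{weightedest} fails at points $x_i$ of a compact subset of $D$, with constants tending to infinity. Put $r_i=\rho_i(x_i)$. By Corollary \ref{stable}, $|\na^m\PP_i|\le C_m\rho_i^{-m}$ on compact subsets. If $r_i\le C\va_i$ along a subsequence, this bound and Lemma \ref{apriori} give the estimate.

Otherwise $h_i=\va_i/r_i\to0$. Rescale the balls $B_{c_0r_i}(x_i)$ by $r_i$, with $c_0$ small and fixed. The rescaled maps $\PP_i$ subconverge smoothly. The rescaled maps $\Q_i$ differ from them by $O(h_i^2)$, and they converge smoothly to the same limit by Proposition \ref{compact} and Lemma \ref{smooth}. Lemma \ref{linearize} with $\delta_i=h_i^2$ gives the estimate at $x_i$. In both cases we have a contradiction.
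\end{proof}

\subsection{Proof of Theorem \ref{main}\ref{main1}}\label{proof1}
First let $\va_i\to0^+$ and $\Q_i\to\Q_0$ in $H^1_{\loc}$. Choose a ball $D$ with $B\subset\subset D\subset\subset\om$ and $\pa D\cap\sing\Q_0=\emptyset$. By Lemma \ref{smooth}, $\Pi(\Q_i)\to\Q_0$ smoothly on $\pa D$. Let $\PP_i$ minimize \eqref{Dir} in $D$ with trace $\Pi(\Q_i)$. By Proposition \ref{classical}\ref{classical3} and Lemma \ref{rigid}, $\PP_i\to\Q_0$ in $H^1(D)$ and smoothly near $\pa D$, and $\Q_0$ is nondegenerate in $D$. Proposition \ref{weighted} gives \eqref{pointwise} for large $i$. By Corollary \ref{stable}, $\PP_i$ has $N(\Q_0,D)$ singular points.

Suppose now that no constant $C(a,b,c,M,B,\om)$ works. Then there are $\va_i\in(0,1)$ and local minimizers $\Q_i$ with energy at most $M$ for which the assertion fails with $C=i$. If $\va_i$ stays away from zero along a subsequence, a constant map $\PP_i$ works by Lemma \ref{apriori}. Otherwise Proposition \ref{compact} and the preceding paragraph apply to a subsequence. Either way we reach a contradiction. Integrating \eqref{pointwise} gives \eqref{Lp}.\qed

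\begin{cor}\label{structure}
Let $\va_i\to0^+$, let $\Q_i\to\Q_0$ be as in Theorem \ref{main}\ref{main2}, and let $\xi\in\sing\Q_0$. There are $r_0>0$, points $\xi_i\to\xi$ and rotations $\RR_i$ such that, for large $i$, $\va_i\le|y|\le r_0$ and $k\le2$,
\begin{gather}
|\na^k(\Q_i(\xi_i+y)-\HH_{\RR_i}(y))|\le C|y|^{-k}\big(\va_i^2|y|^{-2}+|y|^{3/2}\big),\label{str1}\\
\dist(\Q_i(\xi_i+y),\cN)\le C\va_i^2|y|^{-2},\label{str2}\\
\va_i^{-4}f(\Q_i(\xi_i+y))=\f\beta{4\pi|y|^4}+O\big(\va_i^2|y|^{-6}+|y|^{-5/2}\big).\label{str3}
\end{gather}
\end{cor}
\begin{proof}
Take the maps $\PP_i$ constructed above for a small ball about $\xi$. Combine \eqref{weightedest} with Corollary \ref{stable} and, for \eqref{str3}, with Lemma \ref{taylor}.
\end{proof}

\subsection{The energy of a core}
Let $h\in(0,1]$. We call a map $\Q$ \emph{$h$-standard} if on $\ol B_2\setminus B_1$ it has the form
$$
\Q=\HH+h^2\Y,\qquad|\Y|+|\na\Y|\le L,\qquad|\Y^\perp-\z(\HH)|\le Lh,
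$$
where the normal part is taken at $\HH$. The constant $L$ will always be independent of $h$, and the error terms below may depend on it. By Lemma \ref{taylor}, a solution of \eqref{EL} with parameter $h$ is $h$-standard if $\|\Q-\HH\|_{C^2(\ol B_2\setminus B_1)}\le Ch^2$.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ near $\pa B_2$. If $\Q^1$ and $\Q^2$ are $h$-standard, so is $\chi\Q^1+(1-\chi)\Q^2$.

\begin{lem}\label{sphere}
If $\Q$ is $h$-standard and $1\le r\le2$, then
\be
\int_{\pa B_r}e_h(\Q)=\Theta-\f{\beta h^2}{r^2}+O(h^4),\qquad\int_{\pa B_r}|\pa_r\Q|^2=O(h^4).\label{sphereeq}
\ee
\end{lem}
\begin{proof}
We have
$$
e_h(\Q)=\f12|\na\HH|^2+h^2\Big(\na\HH:\na\Y+\f12D^2f(\HH)\Y:\Y\Big)+O(h^4).
$$
Since $\pa_r\HH=0$, integration by parts on the sphere gives $\int_{\pa B_r}\na\HH:\na\Y=-\int_{\pa B_r}\A(\HH):\Y$. The first formula now follows from \eqref{square}, whose last term is $O(h^2)$. The second holds because $\pa_r\Q=h^2\pa_r\Y$.
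\end{proof}

A \emph{core} is a local minimizer $\U$ of $E_1$ in $\R^3$ with $|\na^k(\U-\HH)|\le C|y|^{-2-k}$ for $|y|\ge1$ and $k\le2$. If $\U$ is a core, then $\U(\cdot/h)$ is $h$-standard.

\begin{prop}\label{core}
Cores exist, and $\kappa:=\int_{\R^3}f(\U)\in(0,\infty)$ is the same for all of them. If $\Q$ is $h$-standard and is a local minimizer of $E_h$ near $\ol B_2$, then
\begin{align}
E_h(\Q,B_1)&=\Theta-2\kappa h+\beta h^2+O(h^4),\label{coreE}\\
\f1{h^2}\int_{B_1}f(\Q)&=\kappa h-\beta h^2+O(h^4).\label{coref}
\end{align}
\end{prop}
\begin{proof}
Let $\Q_\va$ minimize \eqref{LdG} in $B_1$ with trace $\HH$. Its energy is at most $\Theta$, so $\Q_\va\to\HH$ by lower semicontinuity and Proposition \ref{classical}. Apply Corollary \ref{structure} at the origin. By Lemma \ref{apriori}, the maps $\RR_i^\T\Q_i(\xi_i+\va_iy)\RR_i$ subconverge smoothly to a local minimizer $\U$ of $E_1$. By \eqref{str1}, $\U$ is a core.

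Let $\U$ be any core. Lemma \ref{sphere} with $h=1/r$ gives
$$
\f{\ud}{\ud r}E_1(\U,B_r)=\Theta-\beta r^{-2}+O(r^{-4}).
$$
So, for some real number $\kappa_\U$,
\be
E_1(\U,B_r)=\Theta r-2\kappa_\U+\beta r^{-1}+O(r^{-3})\quad\text{for }r\ge1.\label{Uexp}
\ee
Inserting \eqref{Uexp} and \eqref{sphereeq} into \eqref{poh} and letting $r\to\infty$, we get $\int_{\R^3}f(\U)=\kappa_\U$. If this number were zero, then $Df(\U)=0$, and $\U$ would be a bounded harmonic function. It would be constant, which a core is not. Hence $\kappa_\U>0$.

Let $\Q^1$ and $\Q^2$ be $h$-standard local minimizers. Use $\chi\Q^1+(1-\chi)\Q^2$ as a competitor for $\Q^2$ in $B_2$. By Lemma \ref{sphere}, the energies of these two maps on $B_2\setminus B_1$ differ by $O(h^4)$. Thus $E_h(\Q^2,B_1)\le E_h(\Q^1,B_1)+Ch^4$, and the reverse inequality follows by symmetry.

Take $\Q^1=\U(\cdot/h)$. Then \eqref{Uexp} gives \eqref{coreE} with $\kappa_\U$ in place of $\kappa$. Applying this to a second core and letting $h\to0$ shows that $\kappa_\U$ does not depend on $\U$. Finally, \eqref{coref} follows from \eqref{poh}, \eqref{sphereeq} and \eqref{coreE}.
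\end{proof}

From now on we use the scales
\be
\sg:=\va^{4/7},\qquad h:=\va/\sg,\qquad\text{so that}\qquad h^2=\sg^{3/2},\qquad\sg h^4=\va^4\sg^{-3}=\va^{16/7}.\label{scales}
\ee

\subsection{Proof of Theorem \ref{main}\ref{main2} and Corollary \ref{entire}}\label{proof2}
\begin{proof}[Proof of Theorem \ref{main}\ref{main2}]
Proposition \ref{compact} provides the subsequence. Write $\va=\va_i$ and fix $\xi\in\sing\Q_0$. By \eqref{str1} and \eqref{scales}, the map $y\mapsto\RR_i^\T\Q_i(\xi_i+\sg y)\RR_i$ is an $h$-standard local minimizer of $E_h$. Proposition \ref{core} yields
\begin{align}
E_\va(\Q_i,B_\sg(\xi_i))&=\Theta\sg-2\kappa\va+\beta\va^2/\sg+O(\va^{16/7}),\label{innerE}\\
\f1{\va^2}\int_{B_\sg(\xi_i)}f(\Q_i)&=\kappa\va-\beta\va^2/\sg+O(\va^{16/7}).\label{innerf}
\end{align}
Fix a small $t>0$. Integrating \eqref{str3} over $\sg<|y|<t$ and adding \eqref{innerf}, we get
$$
\f1{\va^2}\int_{B_t(\xi_i)}f(\Q_i)=\kappa\va-\va^2\Big(\f\beta t+O(t^{1/2})\Big)+O(\va^{16/7}).
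$$
Outside these balls, $\va^{-4}f(\Q_i)\to w(\Q_0)$ uniformly in $\omega$, by Lemma \ref{smooth}. Sum over the singular points in $\omega$, let $i\to\infty$, and then let $t\to0$. By \eqref{Wdef}, this gives \eqref{bulk}. The convergence of measures follows by taking small balls for $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entire}]
By monotonicity, $r^{-1}E_1(\U,B_r)$ has a limit $\Theta_\infty\in(0,\infty)$ as $r\to\infty$. Along a sequence $\va_i\to0^+$, the maps $\U(\cdot/\va_i)$ converge to some $\Q_0$ with $r^{-1}E_0(\Q_0,B_r)=\Theta_\infty$ for all $r$. So $0\in\sing\Q_0$.

Apply Corollary \ref{structure} at the origin and put $y_i=\xi_i/\va_i$. If $|y_i|\to\infty$ along a subsequence, \eqref{str2} gives $f(\U)\equiv0$. Then $\U$ is a bounded harmonic function, hence constant, which is excluded. We may thus assume that $y_i\to y_0$ and $\RR_i\to\RR$. By \eqref{str1}, $\RR^\T\U(y_0+\cdot)\RR$ is a core, and Proposition \ref{core} applies.
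\end{proof}

\subsection{Proof of Theorem \ref{global}}\label{proof3}
We use \cite[Theorem 1]{NZ13}. It states that every sequence $\va_i\to0^+$ has a subsequence along which $\Q_i$ converges to some $\Q_0\in\cM$, in $H^1(\om)$ and in $C^{1,\alpha}_{\loc}(\ol\om\setminus\sing\Q_0)$.

Consider such a sequence, and remove from $\om$ small fixed balls about the singular points. On the remaining set, $\na\Q_i$ is bounded and $\Z_i=\Q_i-\Pi(\Q_i)$ satisfies \eqref{subsol}. Moreover, $\Z_i=0$ on $\pa\om$, and $\Z_i=O(\va_i^2)$ on the small spheres by Lemma \ref{smooth}. The maximum principle gives
\be
|\Z_i|\le C\va_i^2\quad\text{on each compact subset of }\ol\om\setminus\sing\Q_0.\label{Zbdry}
\ee
Statement \ref{global3} now follows from Proposition \ref{weighted} with $D=\om$ and $\PP_i=\Q_0$. Also, by \eqref{Zbdry}, Lemma \ref{smooth} and dominated convergence near $\pa\om$, the expansion \eqref{bulk} holds with $\omega=\om$.

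\emph{Upper bound.} Let $\PP\in\cM$ have singular points $\xi^1,\dots,\xi^N$, with tangent maps $\HH_{\RR_j}$. Put $\om_\sg:=\om\setminus\bigcup_jB_\sg(\xi^j)$, and on this set define
$$
\V:=\PP+\va^2\zeta\,\z(\PP),\qquad\zeta:=\min\{1,\dist(\cdot,\pa\om)/\va\}.
$$
By \eqref{density}, \eqref{square} and Lemma \ref{decay},
$$
e_\va(\V)=\f12|\na\PP|^2-\va^2w(\PP)+O(\va^4\rho_\PP^{-6})
$$
where $\zeta=1$. In the boundary layer, whose volume is $O(\va)$, the error is $O(\va^2)$. Hence
$$
E_\va(\V,\om_\sg)=E_0(\PP,\om_\sg)-\va^2\int_{\om_\sg}w(\PP)+O(\va^{16/7}).
$$

The map $\wt\V(y)=\RR_j^\T\V(\xi^j+\sg y)\RR_j$ is $h$-standard. Indeed, by \eqref{threehalves} and \eqref{scales}, the rescaled map $\PP$ differs from $\HH$ by $O(h^2)$ in $C^2$, and the normal part of this difference is $O(h^4)$. Let $\U$ be a core, and replace $\wt\V$ in $B_2$ by $\chi\U(\cdot/h)+(1-\chi)\wt\V$. By Lemma \ref{sphere}, this changes the energy on $B_{2\sg}(\xi^j)\setminus B_\sg(\xi^j)$ by $O(\sg h^4)$. By \eqref{coreE}, the energy on $B_\sg(\xi^j)$ is given by the right side of \eqref{innerE}. Monotonicity gives $\Theta\sg\le E_0(\PP,B_\sg(\xi^j))$. The resulting map has trace $\Q_b$, so
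\be
E_\va(\Q_\va,\om)\le m_0-2\kappa N(\PP,\om)\va-W(\PP,\om)\va^2+o(\va^2)\quad\text{for every }\PP\in\cM.\label{upper}
\ee

\emph{Lower bound.} Return to the sequence $\Q_i\to\Q_0$. Write $\va=\va_i$ and $N=N(\Q_0,\om)$. Let $\xi_i^1,\dots,\xi_i^N$ be the centers from Corollary \ref{structure}, and now put $\om_\sg:=\om\setminus\bigcup_jB_\sg(\xi_i^j)$. On this set $\uu_i=\Pi(\Q_i)$ is defined. By \eqref{density}, \eqref{square}, \eqref{str2} and \eqref{Zbdry},
\be
E_\va(\Q_i,\om_\sg)\ge E_0(\uu_i,\om_\sg)-\va^2\int_{\om_\sg}w(\uu_i)-C\va^{16/7}.\label{outer}
\ee
For $\sg\le|y|\le r_0$, the right side of \eqref{str1} is at most $C|y|^{3/2-k}$. Therefore
$$
w(\uu_i)(\xi_i^j+y)=\f\beta{4\pi|y|^4}+O(|y|^{-5/2}).
$$
Away from the singular points, $w(\uu_i)\to w(\Q_0)$ uniformly up to $\pa\om$. Splitting at a small radius $t$ as in Section \ref{proof2}, we obtain
\be
\int_{\om_\sg}w(\uu_i)-\f{N\beta}\sg\to W(\Q_0,\om).\label{Wconv}
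\ee

Extend $\uu_i$ into each $B_\sg(\xi_i^j)$ as a $0$-homogeneous map. After rescaling and rotating, its trace on the sphere is $\HH+\phi$, where $\|\phi\|_{C^1(\Ss^2)}=O(h^2)$ and $\phi^\perp=O(h^4)$. The energy of the extension is
$$
\f\sg2\int_{\Ss^2}|\na_{\Ss^2}(\HH+\phi)|^2=\sg\Big(\Theta-\int_{\Ss^2}\A(\HH):\phi+O(h^4)\Big)=\Theta\sg+O(\va^{16/7}).
$$
The extended map is $\cN$-valued and has trace $\Q_b$. Hence $m_0\le E_0(\uu_i,\om_\sg)+N\Theta\sg+C\va^{16/7}$. Combining this with \eqref{innerE}, \eqref{outer} and \eqref{Wconv} gives
\be
E_{\va_i}(\Q_i,\om)\ge m_0-2\kappa N(\Q_0,\om)\va_i-W(\Q_0,\om)\va_i^2+o(\va_i^2).\label{lower}
\ee

\emph{Conclusion.} Compare \eqref{upper} with \eqref{lower}. Since $\kappa>0$, every $\PP\in\cM$ satisfies $N(\PP,\om)\le N(\Q_0,\om)$. In the case of equality, $W(\PP,\om)\le W(\Q_0,\om)$. So the maxima $N_*$ and $W_*$ exist and are attained by every limit $\Q_0$. Thus \eqref{energyexp} and \eqref{bulkexp} hold along a subsequence of every sequence $\va_i\to0^+$, and therefore for the whole family.\qed

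\section{Sharpness of Theorems \ref{main} and \ref{global}}\label{sharp}

We first show that the rates \eqref{Lp} are attained at every defect.

\begin{prop}\label{sharp1}
Let $\Q_i\to\Q_0$ be as in Theorem \ref{main}\ref{main2}, and let the ball $B\subset\subset\om$ contain a singular point of $\Q_0$. Let $1\le p<\infty$ and $1<q<3$. There is $c_0>0$ such that, for large $i$ and every measurable $\PP:B\to\cN$,
$$
\|\Q_i-\PP\|_{L^p(B)}\ge c_0\vartheta_p(\va_i),\qquad\|\Q_i-\PP\|_{W^{1,q}(B)}\ge c_0\va_i^{\f3q-1}.
$$
\end{prop}
\begin{proof}
We have $\Delta\HH=-6|y|^{-2}\HH$. By \eqref{str1}, there are $\Lambda,r_1>0$ such that $|\Delta\Q_i(\xi_i+y)|\ge c_0|y|^{-2}$ for $\Lambda\va_i\le|y|\le r_1$. On this annulus,
$$
|\Q_i-\PP|\ge\dist(\Q_i,\cN)\ge c_0|Df(\Q_i)|=c_0\va_i^2|\Delta\Q_i|\ge c_0\va_i^2|y|^{-2}.
$$
Integration gives the first inequality. The second follows from the Sobolev inequality and the first one with $p=\f{3q}{3-q}>\f32$.
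\end{proof}

Next we show that nondegeneracy cannot be removed from Theorem \ref{global}\ref{global3}. The example is a planar radial field at the threshold where it starts to escape into the third dimension. For harmonic maps between coaxial cylinders, this threshold was studied in \cite{BBCH92}.

\begin{prop}\label{sharp2}
Assume that $a>0$ and $2\lu<3\lb$, which holds when $ac/b^2$ is small. There are a smooth solid torus $\om$ and data $\Q_b$ as in Theorem \ref{global} such that $\cM$ consists of one smooth map $\Q_0$, and yet
$$
\|\Q_\va-\Q_0\|_{L^2(\om)}\ge c_0\va\quad\text{for all small }\va .
$$
\end{prop}
\begin{proof}
Use cylindrical coordinates $(r,\varphi,x_3)$ and the frame $(e_1,e_2,e_3)=(e_r,e_\varphi,e_3)$. For $t>0$, let $\om_t$ be obtained by rotating about the axis the disc with center $(\cosh t,0)$ and radius $\sinh t$ in the $(r,x_3)$ half-plane. These tori increase to $\{r>0\}$. The number
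$$
\mu(t):=\min_{0\ne\theta\in H^1_0(\om_t)}\f{\int|\na\theta|^2}{\int r^{-2}\theta^2}
$$
is continuous in $t$ and tends to $\infty$ as $t\to0$. It tends to $0$ as $t\to\infty$, because Hardy's inequality fails in the punctured plane. Choose $\om=\om_t$ with $\mu(t)=1$. Let $\theta>0$ be a first eigenfunction. It is axially symmetric and solves $-\Delta\theta=r^{-2}\theta$. Testing this equation with $r^{-2}\theta$ and using $\Delta r^{-2}=4r^{-4}$ gives
\be
\int_\om r^{-2}|\na\theta|^2=3\int_\om r^{-4}\theta^2.\label{three}
\ee

Let $\Q_0=s_*(e_1\otimes e_1-\f13\I)$ and $\Q_b=\Q_0|_{\pa\om}$. Any $\PP\in\cM$ is smooth off a finite set. The fundamental group of the complement of this set is generated by a loop in $\pa\om$. So $\PP$ has a lift $\n=e_1+v$ with $v\in H^1_0$. Since $-\Delta e_1=r^{-2}e_1$ and $2e_1\cdot v=-|v|^2$,
$$
\int_\om\big(|\na\n|^2-|\na e_1|^2\big)=\int_\om\big(|\na v|^2-r^{-2}|v|^2\big)\ge0 .
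$$
By minimality, equality holds, so $v=\theta\mathbf m$ for a constant vector $\mathbf m$. Then $2e_1\cdot\mathbf m=-\theta|\mathbf m|^2$ on $\ol\om$. The boundary values give $e_1\cdot\mathbf m\equiv0$, and hence $\mathbf m=0$. Thus $\cM=\{\Q_0\}$.

Put $\Y=\Q_\va-\Q_0$, and take normal parts at $\Q_0$. By \eqref{Zbdry} and Lemma \ref{smooth},
\be
\|\Y^\perp-\va^2\z(\Q_0)\|_{L^1}\le o(\va^2)+C\|\Y\|_{L^2}^2.\label{Yperp}
\ee
The inequality $E_\va(\Q_\va,\om)\le E_0(\Q_0,\om)$ gives $\f12\int|\na\Y|^2\le\int\A(\Q_0):\Y$. By \eqref{Yperp}, it follows that
\be
\|\na\Y\|_{L^2}\le C(\va+\|\Y\|_{L^2}).\label{gradY}
\ee

Let $\Xi=\theta(e_3\otimes e_1-e_1\otimes e_3)$. The variation $e^{t\Xi}\Q_\va e^{-t\Xi}$ preserves the trace on $\pa\om$ and the potential. The coefficient of $t^2$ in its energy is $\f12\cS(\Q_\va)$, where $\cS$ is the quadratic form
$$
\cS(\Q):=\int_\om\sum_{k=1}^3\Big(|[\pa_k\Xi,\Q]|^2-\pa_k\Q:[[\Xi,\pa_k\Xi],\Q]\Big).
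$$
By minimality, $\cS(\Q_\va)\ge0$.

We compute in the moving frame. Only the angular derivative contributes to the second term, and
$$
[\Xi,r^{-1}\pa_\varphi\Xi]=r^{-1}\theta^2(e_2\otimes e_1-e_1\otimes e_2).
$$
This gives $\cS(\Q_0)=2s_*^2\int(|\na\theta|^2-r^{-2}\theta^2)=0$. After one integration by parts in $\varphi$, it also gives
$$
D\cS(\Q_0)[\Y]=4s_*\int_\om\Big((\Y_{11}-\Y_{33})|\na\theta|^2-(\Y_{11}-\Y_{22})r^{-2}\theta^2\Big).
$$
This expression depends only on $\Y^\perp$. In the same frame,
$$
\z(\Q_0)=\f{s_*}{r^2}\Big(\f1\lu\diag(-2,1,1)+\f1\lb\diag(0,1,-1)\Big).
$$
By \eqref{three} and the assumption $2\lu<3\lb$,
$$
D\cS(\Q_0)[\z(\Q_0)]=8s_*^2\Big(\f2\lb-\f3\lu\Big)\int_\om r^{-4}\theta^2<0 .
$$
Using \eqref{Yperp} and \eqref{gradY}, we conclude that for small $\va$,
$$
0\le\cS(\Q_\va)=D\cS(\Q_0)[\Y]+\cS(\Y)\le-c_0\va^2+C\|\Y\|_{L^2}\big(\va+\|\Y\|_{L^2}\big).
$$
Hence $\|\Y\|_{L^2}\ge c_0\va$.
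\end{proof}

\begin{thebibliography}{DRSZ20}

\bibitem[AL88]{AL88} F. J. Almgren and E. H. Lieb, Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} 128 (1988), 483--530.

\bibitem[BZ11]{BZ11} J. M. Ball and A. Zarnescu, Orientability and energy minimization in liquid crystal models, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 493--535.

\bibitem[BBCH92]{BBCH92} F. Bethuel, H. Brezis, B. D. Coleman and F. H\'elein, Bifurcation analysis of minimizing harmonic maps describing the equilibrium of nematic phases between cylinders, \emph{Arch. Ration. Mech. Anal.} 118 (1992), 149--168.

\bibitem[BBH94]{BBH94} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg-Landau Vortices}, Birkh\"auser, 1994.

\bibitem[BCL86]{BCL86} H. Brezis, J.-M. Coron and E. H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986), 649--705.

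\bibitem[BMR94]{BMR94} H. Brezis, F. Merle and T. Rivi\`ere, Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Arch. Ration. Mech. Anal.} 126 (1994), 35--58.

\bibitem[Can17]{Can17} G. Canevari, Line defects in the small elastic constant limit of a three-dimensional Landau-de Gennes model, \emph{Arch. Ration. Mech. Anal.} 223 (2017), 591--676.

\bibitem[CFW26a]{CFW26a} G. Canevari, H. Fu and W. Wang, Asymptotics of minimizers for Ginzburg-Landau-type functionals in high dimensions, arXiv:2605.04442.

\bibitem[CFW26b]{CFW26b} G. Canevari, H. Fu and W. Wang, Singular limits for three-dimensional global minimizers of Ginzburg-Landau-type functionals: uniform estimates and singular sets, arXiv:2606.27691.

\bibitem[DG93]{DG93} P. G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

\bibitem[DRSZ20]{DRSZ20} G. Di Fratta, J. M. Robbins, V. Slastikov and A. Zarnescu, Landau-de Gennes corrections to the Oseen-Frank theory of nematic liquid crystals, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 1089--1125.

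\bibitem[FWW25a]{FWW25a} H. Fu, H. Wang and W. Wang, Improved convergence of Landau-de Gennes minimizers in the vanishing elasticity limit, arXiv:2507.14955.

\bibitem[FWW25b]{FWW25b} H. Fu, H. Wang and W. Wang, Uniform estimates of Landau-de Gennes minimizers in the vanishing elasticity limit with line defects, arXiv:2508.01811.

\bibitem[GZ23]{GZ23} Z. Geng and A. Zarnescu, Uniform profile near the point defect of Landau-de Gennes model, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2207.04525.

\bibitem[GW89]{GW89} R. Gulliver and B. White, The rate of convergence of a harmonic map at a singular point, \emph{Math. Ann.} 283 (1989), 539--549.

\bibitem[HL87]{HL87} R. Hardt and F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient, \emph{Comm. Pure Appl. Math.} 40 (1987), 555--588.

\bibitem[HL89]{HL89} R. Hardt and F.-H. Lin, Stability of singularities of minimizing harmonic maps, \emph{J. Differential Geom.} 29 (1989), 113--123.

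\bibitem[Luc88]{Luc88} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, \emph{Indiana Univ. Math. J.} 37 (1988), 349--367.

\bibitem[MZ10]{MZ10} A. Majumdar and A. Zarnescu, Landau-de Gennes theory of nematic liquid crystals: the Oseen-Frank limit and beyond, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 227--280.

\bibitem[MP10]{MP10} V. Millot and A. Pisante, Symmetry of local minimizers for the three-dimensional Ginzburg-Landau functional, \emph{J. Eur. Math. Soc.} 12 (2010), 1069--1096.

\bibitem[NZ13]{NZ13} L. Nguyen and A. Zarnescu, Refined approximation for minimizers of a Landau-de Gennes energy functional, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 383--432.

\bibitem[PR00]{PR00} F. Pacard and T. Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices: The Ginzburg-Landau Model}, Birkh\"auser, 2000.

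\bibitem[SU82]{SU82} R. Schoen and K. Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982), 307--335.

\bibitem[SU83]{SU83} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem[Sim96]{Sim96} L. Simon, \emph{Theorems on Regularity and Singularity of Energy Minimizing Maps}, Birkh\"auser, 1996.

\bibitem[Smi75]{Smi75} R. T. Smith, The second variation formula for harmonic mappings, \emph{Proc. Amer. Math. Soc.} 47 (1975), 229--236.

\bibitem[Top97]{Top97} P. Topping, Rigidity in the harmonic map heat flow, \emph{J. Differential Geom.} 45 (1997), 593--610.

\end{thebibliography}

\end{document}
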